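\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Div{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Minimizing cones for all exponents]{Axially symmetric minimizing cones in the Alt-Phillips problem for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\gamma\in(0,1)$ and every $d\ge7$, we construct an axially symmetric minimizing cone for the Alt-Phillips functional in $\R^d$ whose contact set has positive density. Such cones were known only for $\gamma$ close to $1$, and no dimension was known to carry singular minimizers for all $\gamma$. In dimensions $4$, $5$ and $6$ we obtain explicit ranges of $\gamma$.

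Using the recent classification of minimizing cones for $\gamma=0$, we also show that seven is optimal: it is the first dimension with singular minimizers when $\gamma>0$ is small.
\end{abstract}
\maketitle

\section{Introduction}

For $\gamma\in(0,1)$ and $u\ge0$, consider the \textit{Alt-Phillips functional} \cite{P,AP}
\begin{equation}\label{AP}
\mathcal E_\gamma(u;D):=\int_D\frac{|\nabla u|^2}{2}+u^\gamma\chi_{\{u>0\}}.
\end{equation}
It interpolates between the Alt-Caffarelli problem ($\gamma=0$) and the obstacle problem ($\gamma=1$).

Blow-ups of minimizers at free boundary points are \textit{minimizing cones}, that is, nonzero global minimizers homogeneous of degree $\beta=\frac2{2-\gamma}$. The free boundary is smooth where the blow-up is the \textit{flat} cone $c_\gamma(X\cdot e)_+^\beta$ \cite{AP,DS,RR}. All other cones are called \textit{singular}. The size of the singular set is governed by the \textit{critical dimension} \cite{W,FY}
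$$d^*_\gamma:=\max\{d:\text{ all minimizing cones in }\R^d\text{ are flat}\}.$$

For $\gamma=0$, De Silva-Jerison \cite{DJ} found an axially symmetric singular minimizing cone in $\R^7$. Further examples are given in \cite{FTW}. After the work of Caffarelli-Jerison-Kenig \cite{CJK} and Jerison-Savin \cite{JS}, the equality $d_0^*=6$ was recently obtained in \cite{O}. For $\gamma$ close to $-2$, Zahl \cite{Z} constructed a singular minimizing cone in $\R^8$.

For $\gamma\in(0,1)$ we have $d_\gamma^*\ge2$ \cite{AP}, and Fern\'andez-Real \cite{F} proved $d^*_\gamma\ge3$ when $\gamma\le2/3$. The first singular minimizing cones in this range are due to Savin-Yu \cite{SY}. For $\gamma$ close to $1$, they showed that the radial cone is minimizing if $d\ge3$. For $d\ge4$ they also constructed an axially symmetric minimizing cone whose contact set has positive density. They asked for the range of $\gamma$ in both results.

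Carducci-Tortone \cite{CT} settled the radial case. For $d\ge6$, the radial cone is minimizing exactly when $\gamma\ge\frac2{d-2}$. The resulting upper bound for $d_\gamma^*$ tends to infinity as $\gamma\to0$.

\medskip
Our main result concerns the axially symmetric case. It covers the whole range of exponents from dimension seven on.

\begin{thm}\label{ThmAS}
Let $d\ge4$, and set
$$\gamma_4=\tfrac{40}{41},\qquad\gamma_5=\tfrac{14}{15},\qquad\gamma_6=\tfrac25,\qquad\gamma_d=0\ \text{ for }d\ge7.$$
For every $\gamma\in(0,1)$ with $\gamma\ge\gamma_d$, there is an axially symmetric singular minimizing cone $u_{\mathrm{as}}$ for $\mathcal E_\gamma$ in $\R^d$. Its contact set is a circular double cone, and
$$|\{u_{\mathrm{as}}=0\}\cap B_1|\sim_d(1-\gamma)^{\frac{d-1}{d-3}}.$$
\end{thm}

Here $\sim_d$ means comparable up to constants depending only on $d$. The theorem contains \cite[Theorem 1.2]{SY}. It gives a bound on $d^*_\gamma$ that is uniform in $\gamma$, and this bound is sharp.

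\begin{thm}\label{ThmDim}
We have $d_\gamma^*\le6$ for all $\gamma\in(0,1)$, and $d^*_\gamma\le5$ for $\gamma\in[\frac25,1)$. Moreover, there is $\gamma_*>0$ such that
$$d^*_\gamma=6\quad\text{for }0<\gamma<\gamma_*.$$
\end{thm}

\begin{rem}
By Theorem \ref{ThmDim}, one can take $\gamma_d=0$ if and only if $d\ge7$. We do not claim that $\gamma_4,\gamma_5,\gamma_6$ are sharp, and we do not prove that $u_{\mathrm{as}}$ is unique. The preprint \cite{O} is used only for the last statement of Theorem \ref{ThmDim}.
\end{rem}

The construction in \cite{SY} perturbs a solution of the obstacle problem. Here there is no small parameter. We find the cone by shooting, and we replace the foliations of \cite{DJ,SY} by calibrations, in the spirit of De Philippis-Paolini \cite{DP}. Different calibrations for \eqref{AP} appear in \cite{CT,Z}. Our slope fields need not be gradients, so their rate of decay may vary with the angle. This freedom provides the room needed in $\R^7$, and all inequalities can be checked by hand.

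\medskip
The paper is \textbf{organized as follows}. Section \ref{SecPre} gives a criterion for minimality. In Section \ref{SecCone} we construct the cone. Sections \ref{SecLower} and \ref{SecUpper} contain the lower and the upper calibration. Theorem \ref{ThmDim} is proved in Section \ref{SecDim}. The elementary inequalities are collected in two appendices.

\section{Preliminaries}\label{SecPre}

\subsection{The transformed functional}
We write $X=(x,y)\in\R^{d-1}\times\R$, $\rho=|x|$, and
$$a:=\beta-1=\frac{\gamma}{2-\gamma}\in(0,1),\qquad m:=d-2,\qquad M:=m+2a.$$
In terms of $v=\frac\beta{\sqrt2}u^{1/\beta}$, the energy \eqref{AP} is a constant multiple of
$$E(v):=\int v^{2a}(1+|\nabla v|^2).$$
Cones become $1$-homogeneous, and the Euler-Lagrange equation reads
\begin{equation}\label{EL}
v\Delta v=a(1-|\nabla v|^2)\ \text{ in }\{v>0\},\qquad|\nabla v|=1\ \text{ on }\partial\{v>0\}.
\end{equation}

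\subsection{Calibration and minimality}
For $z>0$ and $p\in\R^d$, put $Z[p]:=z^{2a}(2p,|p|^2-1)$. We write vectors in $\R^{d+1}$ as $Z=(Z',Z_z)$. If $Z=Z[p]$, then
\begin{equation}\label{Young}
Z'\cdot q-Z_z\le z^{2a}(1+|q|^2)\quad\text{for all }q\in\R^d,\text{ with equality if }q=p.
\end{equation}

\begin{lem}\label{LemCal}
Let $V\ge0$ be a Lipschitz function of $(\rho,y)$, nondecreasing in $\rho$, with $V\to\infty$ as $\rho\to\infty$ locally uniformly in $y$. Suppose there are vector fields $Z^-$ on $\{0<z\le V\}$ and $Z^+$ on $\{z>0,\ z\ge V\}$ which equal $Z[\nabla V]$ on the graph of $V$, satisfy $|Z^\pm_z|\le Cz^{2a}$, and have the following properties.
\begin{enumerate}
\item $Z^-$ is $C^1$, has the form $Z[p]$, and $\Div Z^-\ge0$.
\item $Z^+=(Z_\rho,Z_y,Z_z)$ is axially symmetric and has the form $Z[p]-\lambda e_\rho$ with $\lambda\ge0$. In the variables $(\rho,y,z)$, the field $\rho^mZ^+$ is $C^1$ up to $\{\rho=0\}$ and divergence free, and $\rho^mZ_\rho\le0$ on $\{\rho=0\}$.
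\end{enumerate}
Then $V$ is a global minimizer of $E$.
\end{lem}

\begin{proof}
Let $U$ correspond to $V$, and let $u$ be a competitor for $U$. We have
$$\mathcal E_\gamma(\max\{u,U\})+\mathcal E_\gamma(\min\{u,U\})=\mathcal E_\gamma(u)+\mathcal E_\gamma(U),$$
and $\mathcal E_\gamma$ is continuous in $H^1$. So we may assume $u=(U-h)_+$ or $u=U+h$ with $0\le h\in C_c^\infty$.

In the second case, apply Schwarz symmetrization in $x$ to $(T-u)_+$ for a large $T$. This preserves the Lipschitz property, the inequality $u\ge U$ and the equality $u=U$ outside a compact set. It does not increase the energy \cite{BS}. Hence we may assume that $u=u(\rho,y)$ is nondecreasing in $\rho$.

Let $v$ correspond to $u$, and write $\mathcal Lw:=Z'(X,w)\cdot\nabla w-Z_z(X,w)$, where $Z$ is the relevant field.

If $v\le V$, set $w=\max\{v,\eps\}$. The divergence theorem in $\{w<z<V\}$ gives
$$\int_{\{w<V\}}(\mathcal Lw-\mathcal LV)\ge0.$$
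By \eqref{Young}, $\mathcal LV$ is the energy density of $V$, and $\mathcal Lw$ is at most that of $v$ where $v>\eps$. Elsewhere $|\mathcal Lw|\le C\eps^{2a}$. Letting $\eps\to0$ gives $E(v)\ge E(V)$.

If $v\ge V$, set $w=\max\{V,\eps\}$ and integrate over $\{w<z<v,\ \rho>0\}$. The outward flux through $\{\rho=0\}$ is nonnegative, so $\int_{\{w<v\}}(\mathcal Lv-\mathcal Lw)\ge0$. Since $v_\rho\ge0$, the quantity $\mathcal Lv$ is at most the energy density of $v$. We conclude as before.
\end{proof}

\section{Construction of the axially symmetric cone}\label{SecCone}

In Sections \ref{SecCone}--\ref{SecUpper} and in the appendices we assume $\gamma\ge\gamma_d$, that is,
\begin{equation}\label{Range}
m\ge5,\quad\text{or }m=4,\ a\ge\tfrac14,\quad\text{or }m=3,\ a\ge\tfrac78,\quad\text{or }m=2,\ a\ge\tfrac{20}{21}.
\end{equation}

\subsection{Equation for axially symmetric functions}
Let $V=\rho\,G(\tau)$, where $\tau=y/\rho$ and $G$ is even. Then $V_\rho=G-\tau G'$, and \eqref{EL} becomes
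\begin{equation}\label{ODE}
(1+\tau^2)G''+mV_\rho=a\,\frac{1-V_\rho^2-(G')^2}{G},\qquad G(0)=h,\quad G'(0)=0.
\end{equation}
We introduce the quantities
\begin{gather*}
\sigma:=\frac{\tau^2}{1+\tau^2},\qquad\delta:=-\frac{(1+\tau^2)G''}{V_\rho},\qquad\xi:=\frac G{V_\rho},\\
K:=\frac{\delta\sigma\xi}{1-\xi},\qquad J:=1-K,\qquad\Omega:=\frac{m-(1+2a)\delta}{K},
\end{gather*}
and the constants
$$c:=\frac{3m}{2+a},\qquad\delta_+:=\frac m{1+2a},\qquad\delta_-:=\frac{m-ac}{1+2a}=\frac{2m(1-a)}{(1+2a)(2+a)}.$$
Note that $\rho\Delta V=(m-\delta)V_\rho$. If $\delta(0)>0$, then $K$ is smooth at $\tau=0$ and $K(0)=1$.

The \textbf{main result} of this section is:

\begin{prop}\label{PropCone}
There is a solution of \eqref{ODE} that is positive on an interval $(-\tau_0,\tau_0)$, vanishes at $\pm\tau_0$, and satisfies
$$V_\rho>0,\qquad0<\delta\le\delta_+,\qquad0<K\le1,\qquad\tau_0\sim_d(1-a)^{-\frac1{m-1}}.$$
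If $m\ge4$, then in addition $\Omega\le ac$, and so
\begin{equation}\label{DeltaLow}
\delta\ge\delta_+-\frac{ac}{1+2a}K\ge\delta_-.
\end{equation}
\end{prop}

We extend $V$ by zero to $\{|y|\ge\tau_0\rho\}$. Since $a(1-|\nabla V|^2)=(m-\delta)V_\rho G$, we have $|\nabla V|\le1$, and $V$ solves \eqref{EL}.

A dot denotes $\tau\frac d{d\tau}$. Directly from the definitions,
\begin{equation}\label{Basic}
\dot\sigma=2\sigma(1-\sigma),\qquad\dot V_\rho=\delta\sigma V_\rho,\qquad\dot\xi=-(1-\xi)(1+K).
\end{equation}
Equation \eqref{ODE} is equivalent to $(m-\delta)\xi/a=V_\rho^{-2}-1-(1-\xi)^2/\tau^2$. Differentiating, we find that $(m-\delta)\xi$ has derivative $-2\delta\sigma(m-\delta)\xi-2a\delta(1-\xi+\sigma\xi)$. This gives
\begin{equation}\label{DeltaDot}
\dot\delta=\sigma\delta(M-\delta)-\big(m-(1+2a)\delta\big)\frac{1-\xi}\xi=\sigma\delta\,[2a(1+\delta)-\Omega J].
\end{equation}
Logarithmic differentiation of $K$ and $\Omega$ then yields
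\begin{align}
\dot J&=\sigma\,[2(1-a)(1+\delta)+(M-2-2\delta)J]-JK,\label{JDot}\\
\dot\Omega&=\Omega(\sigma\Psi-J),\qquad\Psi:=2\Big(1+a-\frac{a(M+1)}\Omega\Big)\frac\delta K+\Omega+\delta+2-M.\label{OmDot}
\end{align}
By \eqref{JDot}, $J/\sigma\to\frac23(1-a)(1+\delta(0))$ as $\tau\to0$, and $\dot J>0$ where $J=0$. Hence $0<K<1$ for $\tau>0$, as long as $G$ and $\delta$ are positive.

\subsection{Shooting}
We use $\delta(0)=m-a(1-h^2)/h^2$ as the parameter. A solution with $0<\delta\le\delta_+$ continues while $G>0$. By \eqref{Basic}, $(1-\xi)/\tau$ is nondecreasing, so $G$ vanishes at a finite $\tau_0$.

\begin{proof}[Proof of Proposition \ref{PropCone}]
\textit{Step 1: Existence for $m\le3$.} By \eqref{DeltaDot}, a solution can leave the region $\{0<\delta<\delta_+\}$ only transversally. So the values of $\delta(0)$ leading to an exit through $\delta_+$, and those leading to an exit through $0$, form disjoint open sets. The first set contains the values near $\delta_+$, since the solution with $\delta(0)=\delta_+$ has $\dot\delta>0$ for small $\tau>0$.

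The second set contains the values near $0$. Indeed, as $\delta(0)\to0$, the solutions converge on bounded intervals to the constant solution, for which $\delta\equiv0$. For $\sigma=1$ and $\delta=0$, the right-hand side of \eqref{JDot} is at least $2(1-a)K+J^2$, which is bounded away from $0$. If $\delta$ stayed positive, $J$ would exceed $1$ on a fixed bounded interval, a contradiction.

By connectedness, some solution never leaves the region.

\textit{Step 2: Existence for $m\ge4$.} Fix $c'\in(c,m/a)$ and argue in the same way in the region $\{0<\Omega<ac'\}$, where $0<\delta<\delta_+$. Exits through $\Omega=0$ are transversal as before. By Lemma \ref{LemExit}, exits through $\Omega=ac'$ are transversal, and they occur when $\Omega(0)$ is near $ac'$. So some solution stays in the region. We let $c'\downarrow c$ and take a limit of the initial values.

\textit{Step 3: The size of $\tau_0$.} Constants in this step depend only on $d$. Note that $J\to1$ as $\tau\to\tau_0$. By \eqref{JDot},
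$$2(1-a)\sigma-CJ\le\dot J\le C\sigma(1-a+J).$$
Hence there is a dimensional $\tau_1>0$ with $\tau_0\ge2\tau_1$ and $J(\tau_1)\sim_d1-a$. On $[\tau_1,\tau_0)$ we write
$$\dot J=\big[\nu+J-2\delta\sigma-(M-2)(1-\sigma)\big]J+2(1-a)(1+\delta)\sigma,\qquad\nu:=M-3\ge\tfrac9{10}.$$
We have $\delta\sigma=(K+\delta\sigma)(1-\xi)\le(m+1)\tau/\tau_0$. So $\delta\sigma$ and $1-\sigma$ have bounded integrals with respect to $d\tau/\tau$. It follows that $J\le C(\tau/\tau_0)^\nu$, and so $J$ has a bounded integral too.

Variation of constants now gives $1\sim_d(1-a)\tau_0^\nu$. Since $\nu=m-1-2(1-a)$, the claim follows.
\end{proof}

\section{Lower calibration of the axially symmetric cone}\label{SecLower}

From now on $V$ is the cone of Proposition \ref{PropCone}. The \textbf{main result} of this section is:

\begin{prop}\label{PropLower}
There is a field $Z^-$ as in Lemma \ref{LemCal}.
\end{prop}

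The model is the barrier $V-\varphi$ of \cite{DJ,SY}, where $\varphi$ is a homogeneous supersolution of the linearized equation. We keep only the field $\nabla\log\varphi$, and we drop the requirement that it be a gradient.

\subsection{Linearized operator around the cone}
Differentiating \eqref{EL} in $\rho$, as is usual for axially symmetric solutions (see \cite{KS}), we get
\begin{equation}\label{Jacobi}
\Delta V_\rho+2a\frac{\nabla V}V\cdot\nabla V_\rho+\frac{\Delta V}VV_\rho=\frac m{\rho^2}V_\rho.
\end{equation}
Let $k=k(\tau)$ be smooth, even and bounded, and let $j=j_0+\kappa K$ with constants $j_0,\kappa$. Define
$$N:=N_1e_\rho+N_2e_y,\qquad N_1:=k(1-\sigma)+j\sigma,\qquad N_2:=\tau(N_1-j).$$
Then $|N|^2=k^2(1-\sigma)+j^2\sigma$. With $H:=V^{2a}V_\rho^2$, we set
$$S:=H^{-1}\Div(\rho HN),\qquad Q:=S-m-|N|^2-2N_1.$$

We have $\rho N=N_1X-jy\,e_y$, and $H$ is $2a$-homogeneous. Also $y\partial_y\log H=2\sigma b$, where
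\begin{equation}\label{b}
b:=\frac{(K-a)\delta}K\le(1-a)\delta_+.
\end{equation}
Hence $S=(M+2)N_1-j-\dot j-2\sigma bj$. In the key identity
$$K+\dot K+2\sigma bK=1-J^2+\sigma[(M-2)K-m],$$
which follows from \eqref{JDot}, the function $\delta$ drops out. We obtain
\begin{align}
S={}&(1-\sigma)\big[(M+2)k-j_0-\kappa(1-J^2)\big]\notag\\
&+\sigma\big[j_0(M+1-2b)+\kappa(K^2+2K+m)\big],\label{S}\\
Q={}&(1-\sigma)\big[k(M-k)-m-j_0-\kappa(1-J^2)\big]\notag\\
&+\sigma\big[j_0(M-1-2b)+\kappa(K^2+m)-j^2-m\big].\label{Q}
\end{align}
If $j_0=0$, the last bracket equals $(\kappa-1)(m-\kappa K^2)$.

\subsection{The calibration}
We need one more quantity,
\begin{equation}\label{R}
R:=(1-\sigma)\Big[k^2+2k-\frac{m-\delta}a\Big]+\sigma\Big[(\delta+j)^2+\Big(\frac{2j}K-\frac\Omega a\Big)(K+\delta)\Big].
\end{equation}

\begin{lem}\label{LemLowerPar}
We can choose $k$ and $j$ so that $Q\ge0$ and $R\ge0$.
\end{lem}

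The proof is given in Appendix \ref{AppPar}.

\begin{proof}[Proof of Proposition \ref{PropLower}]
Let $\Pi:=\nabla\log V_\rho-N/\rho$. By \eqref{Jacobi},
\begin{equation}\label{Riccati}
\Div\Pi+|\Pi|^2+2a\frac{\nabla V}V\cdot\Pi+\frac{\Delta V}V=-\frac Q{\rho^2}.
\end{equation}
In polar coordinates $(\rho,y)=r(\cos s,\sin s)$,
$$r\Pi=-ke_r+\tau(\delta+j)e_s,\qquad r\nabla\log V=e_r-\tau(1+\delta/K)e_s.$$
Moreover,
$$\rho^2\,\frac{1-|\nabla V|^2}{V^2}=\frac{m-\delta}a\Big(1+\frac{\delta\sigma}K\Big),\qquad m-\delta=2a\delta+\Omega K.$$
These identities give
\begin{equation}\label{FB}
|\nabla V-V\Pi|^2-1=V^2R/\rho^2.
\end{equation}

For $0<z\le V$, set $w=V-z$, $p=\nabla V-w\Pi$ and $Z^-=Z[p]$. The field $p$ is bounded. Using \eqref{EL}, we compute
\begin{align*}
\frac{\Div Z^-}{2z^{2a-1}}&=z(\Div_Xp+p\cdot\partial_zp)-a(1-|p|^2)\\
&=w\big[-\Delta V-z(\Div\Pi+|\Pi|^2)-2a\nabla V\cdot\Pi+aw|\Pi|^2\big].
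\end{align*}
The bracket is affine in $z$. It equals $VQ/\rho^2$ at $z=V$ by \eqref{Riccati}, and $aVR/\rho^2$ at $z=0$ by \eqref{FB}. Hence $\Div Z^-\ge0$.
\end{proof}

\section{Upper calibration of the axially symmetric cone}\label{SecUpper}

The \textbf{main result} of this section is:

\begin{prop}\label{PropUpper}
There is a field $Z^+$ as in Lemma \ref{LemCal}.
\end{prop}

The field must now be defined over the contact set. We transport information from the graph of $V$ toward the axis, along the lines on which $y$ and $z$ are constant. We make a new choice of $k$ and $j$, also postponed to Appendix \ref{AppPar}.

\begin{lem}\label{LemUpperPar}
We can choose $k,j\ge0$ so that $Q\ge0$, $S\ge m+5$ and $|N|\le2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{PropUpper}]
\textit{Step 1: The field.} For $z>0$, define $P(y,z)>0$ by $V(P,y)=z$. The region above the graph is $\{0\le\rho\le P\}$. Below, $\nabla V$, $N$ and $S$ are evaluated at $(P(y,z),y)$. Put $t=\rho/P\in[0,1]$ and
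\begin{gather*}
\vartheta(t):=\frac{1-t^4}4,\qquad I(t):=\int_t^1\vartheta,\qquad\Theta(t):=\int_t^1s^m\vartheta(s)\,ds,\\
A:=\sqrt{(1-\vartheta N_1)^2-\vartheta^2|N|^2},\qquad\Gamma:=\frac{1+mt^{m+1}}{m+1}-S\Theta-N_1t^{m+1}\vartheta.
\end{gather*}
Since $|N|\le2$, we have $A^2\ge1-4\vartheta=t^4$.

Let $p:=(AV_\rho,\ V_y-\vartheta V_\rho N_2)$. We take the $y$- and $z$-components of $Z^+$ from $Z[p]$, and we modify the $\rho$-component:
\begin{gather*}
Z_\rho=2z^{2a}V_\rho\,t^{-m}\Gamma,\qquad Z_y=2z^{2a}(V_y-\vartheta V_\rho N_2),\\
Z_z=z^{2a}\big(|\nabla V|^2-1-2\vartheta V_\rho N\cdot\nabla V\big).
\end{gather*}
At $t=1$ this is $Z[\nabla V]$. The field $\rho^mZ^+$ is smooth, and $|Z_z|\le Cz^{2a}$.

\textit{Step 2: The divergence.} For a planar field $F(\rho,y)$, let $\tilde F:=(F_y,F\cdot\nabla V)/V_\rho$, evaluated at $(P,y)$. Changing variables gives
$$\Div_{y,z}\tilde F=\frac{\Div_{\rho,y}F}{V_\rho},\qquad\tilde F\cdot\nabla P=\frac{F_\rho}{V_\rho}.$$
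We have $(Z_y,Z_z)=\tilde F^0-2\vartheta\tilde F^1$, where $F^0=V^{2a}(V_\rho^2-V_y^2-1,\ 2V_\rho V_y)$ and $F^1=HN$. By \eqref{EL} and the definition of $S$,
$$\Div_{\rho,y}F^0=-2mH/P,\qquad\Div_{\rho,y}F^1=H\big(S-(m+1)N_1\big)/P.$$
Therefore
$$\Div_{y,z}(Z_y,Z_z)=-\frac{2z^{2a}V_\rho}P\big[m+\vartheta(S-(m+1)N_1)-t\vartheta'N_1\big].$$
The bracket equals $t^{-m}\partial_t\Gamma$, so $\rho^mZ^+$ is divergence free.

\textit{Step 3: The inequality $\Gamma\le t^mA$.} This gives both $Z_\rho\le2z^{2a}p_\rho$ and the sign on the axis. By differentiation,
$$(m+5)\Theta=\frac{1+mt^{m+1}}{m+1}-t^m+5t^mI.$$
Also $\Theta\ge t^mI$. Using first $S\ge m+5$ and then $Q\ge0$, we get
$$\Gamma\le t^m\big[1-(S-m)I-t\vartheta N_1\big]\le t^m\big[1-I|N|^2-(2I+t\vartheta)N_1\big].$$
The concavity of $\vartheta$ gives $2I+t\vartheta\ge\vartheta$. Integrating $\vartheta\ge t(1-t^2)/2$ gives $I\ge(1-t^2)^2/8$. Finally, $1-\vartheta N_1+A\ge(1+t^2)^2/2$, so
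$$1-\vartheta N_1-A=\frac{\vartheta^2|N|^2}{1-\vartheta N_1+A}\le\frac{(1-t^2)^2}8|N|^2.$$
Since $N_1\ge0$, these inequalities imply $\Gamma\le t^mA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAS}]
By Lemma \ref{LemCal} and Propositions \ref{PropLower} and \ref{PropUpper}, $V$ is a global minimizer. Its contact set is $\{|y|\ge\tau_0|x|\}$, whose measure in $B_1$ is comparable to $\tau_0^{1-d}$. Since $1-a$ is comparable to $1-\gamma$, Proposition \ref{PropCone} gives the stated estimate.
\end{proof}

\section{The critical dimension for small exponents}\label{SecDim}

We use the following theorem from \cite{O}: \textit{in $\R^n$ with $n\le6$, every nonzero $1$-homogeneous global minimizer of $\int|\nabla v|^2+\chi_{\{v>0\}}$ has the form $(X\cdot e)_+$ with $|e|=1$.}

To pass to small $\gamma>0$, we linearize as in De Silva \cite{D}. For negative exponents, a compactness argument of this kind is carried out in \cite{DS2}.

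\begin{proof}[Proof of Theorem \ref{ThmDim}]
The upper bounds follow from Theorem \ref{ThmAS}. Suppose that the last statement fails. Let $n\le6$ be the least dimension with singular minimizing cones $V_i$ (in the variable $v$) for a sequence $a_i\to0$.

By dimension reduction, for large $i$ each $V_i$ is a classical solution of \eqref{EL} away from the origin \cite{W,DS,RR}. Such cones satisfy $|\nabla V_i|\le1$ \cite[Section 4]{F}. In particular, $\Delta V_i\ge0$ in $\{V_i>0\}$.

\textit{Step 1: Nondegeneracy.} We claim that $\sup_{B_r(X_0)}V_i\ge\eps_0r$ for all $r>0$ and $X_0\in\overline{\{V_i>0\}}$, with $\eps_0=\eps_0(n)>0$.

Let $v$ be a translated and rescaled copy of $V_i$ with $v\le\eps$ in $B_1$, and let $\mu(r)=\int_{B_r}v^{2a_i}$. Comparison with $\min\{v,(|X|-r)_+\}$ in $B_{r+\eps}\subset B_1$ gives $\mu(r)\le2(\mu(r+\eps)-\mu(r))$. Hence $\mu(1/2)\le C(2/3)^{1/(2\eps)}$.

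Since $v$ is $1$-Lipschitz, this forces $v\le\eps/8$ in $B_{1/4}$ when $\eps\le\eps_0$. Iterating, $V_i=o(|X-X_0|)$ near $X_0$. This is impossible at a point of positivity, at a regular free boundary point, and at the vertex.

\textit{Step 2: Flatness.} A subsequence converges locally uniformly to a $1$-homogeneous function $V_\infty$, which is nonzero by Step 1. This limit minimizes $\int|\nabla v|^2+\chi_{\{v>0\}}$.

Indeed, the energies are lower semicontinuous along the sequence. A bounded competitor equal to $V_\infty$ near $\partial B_r$ can be glued to $V_i$ across a thin shell, with gradient at most $2$ there for large $i$.

By \cite{O}, $V_\infty$ is flat. With Step 1,
$$0<\eps_i:=\min_{|e|=1}\ \sup_{B_1\cap\{V_i>0\}}|V_i-X\cdot e|\to0.$$
After rotations, the minimum is attained at $e=e_n$.

\textit{Step 3: Linearization.} The functions $w_i=(V_i-X_n)/\eps_i$ are nonincreasing in $X_n$ and satisfy $|w_i|\le|X|$ in $\{V_i>0\}$. There they solve
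$$\Delta w_i=-\frac{a_i}{V_i}(e_n+\nabla V_i)\cdot\nabla w_i.$$
So a subsequence converges locally in $\{X_n>0\}$ to a harmonic function. On $\{X_n\ge0\}$, let $w_*$ be the lower relaxed limit of $w_i$, and let $w^*$ be the upper relaxed limit of the restrictions of $w_i$ to $\overline{\{V_i>0\}}$.

By monotonicity, $\partial_nw_*\le0$ on $\{X_n=0\}$ in the viscosity sense. Next, suppose that $\phi$ touches $w^*$ strictly from above at a point of $\{X_n=0\}\setminus\{0\}$, with $\Delta\phi<0$ and $\phi_n<0$. Then $V_i-X_n-\eps_i\phi$ has a local maximum over $\overline{\{V_i>0\}}$ near that point. It cannot be interior, since $\Delta V_i\ge0$. It cannot lie on the free boundary, since $|e_n+\eps_i\nabla\phi|<1$.

Thus, away from the origin, the even reflection of $w^*$ is subharmonic and that of $w_*$ is superharmonic. They agree almost everywhere, hence everywhere. Being harmonic, even and $1$-homogeneous, they equal $\zeta\cdot X$ for some $\zeta$ with $\zeta_n=0$.

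Therefore $|V_i-X\cdot(e_n+\eps_i\zeta)|=o(\eps_i)$ in $B_1\cap\{V_i>0\}$. Since $|e_n+\eps_i\zeta|=1+O(\eps_i^2)$, this contradicts the choice of $\eps_i$.
\end{proof}

\appendix

\section{Estimates for the ODE}

\begin{lem}\label{LemExit}
Let $m\ge4$ and $c<c'<m/a$. A solution of \eqref{ODE} that satisfies $0\le\Omega\le ac'$ on $[0,\tau]$, with $\tau>0$ and $\Omega(\tau)=ac'$, has $\dot\Omega(\tau)>0$. If $\Omega(0)=ac'$, then $\dot\Omega>0$ for small $\tau>0$.
\end{lem}

\begin{proof}
Put $\eta=\frac23(1-a)$ and $\lambda=\frac{m+2}4$. We first show that
\begin{equation}\label{JUpper}
J\le\sigma\big(\eta(1+\delta)+\lambda J\big).
\end{equation}
Take $\eta'\in(\eta,\min\{1,3\eta\})$ and let $f=\sigma(\eta'(1+\delta)+\lambda J)-J$, which is positive for small $\tau>0$. At a first zero of $f$, we have $g:=1-\sigma\lambda=\sigma\eta'(1+\delta)/J\in(0,1)$. By \eqref{JDot} and \eqref{DeltaDot},
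$$\frac{\dot J}J\le2+J+\sigma(M-2-2\delta-3\lambda),\qquad\frac{\dot\delta}{1+\delta}\ge\sigma(2a\delta-\Omega J).$$
Now $\dot f=2(1-\sigma)J+gJ\dot\delta/(1+\delta)-g\dot J$. Using $J\le\sigma(\eta'(1+\delta)+\lambda)$ and $m=\Omega K+(1+2a)\delta$, we get
$$\frac{\dot f}{\sigma J}\ge2(\lambda-1)+g\big[(1-\eta')\delta+3\eta-\eta'+2\lambda-\Omega\big]\ge2(\lambda-1)+g(2\lambda-\Omega).$$
The right-hand side is positive at $g=0$ and equals $m-\Omega>0$ at $g=1$. So $\dot f>0$, a contradiction. Letting $\eta'\downarrow\eta$ proves \eqref{JUpper}.

Now suppose $\Omega=ac'$. Then
$$c_1:=1+a-\frac{M+1}{c'}>\frac{(1+2a)(m-2-a)}{3m},\qquad0<m-\Omega<\frac{2m(1-a)}{2+a}.$$
Since $\delta/K\ge\frac{m-\Omega}{1+2a}+\delta_+J$ and $(1-\eta)\delta=\frac{m-\Omega K}3$, we have
$$\Psi-\eta(1+\delta)\ge\Big[2(m-\Omega)\Big(\frac{c_1}{1+2a}-\frac13\Big)+2\eta\Big]+J\Big[2c_1\delta_++\frac\Omega3\Big].$$
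The first bracket is positive by the two bounds above. The second is at least $\frac13(2m-4-2a+am)$. This is at least $\lambda$, because $5m-22+4a(m-2)\ge0$ under \eqref{Range}. Both claims now follow from \eqref{OmDot}, using \eqref{JUpper} for the first and the limit of $J/\sigma$ at $\tau=0$ for the second.
\end{proof}

\begin{lem}\label{LemAngle}
The cone of Proposition \ref{PropCone} has the following properties.
\begin{enumerate}
\item If $\delta\ge\underline\delta$ for a constant $\underline\delta\in(\frac27,2]$, then $\tau_0^2\le12/(7\underline\delta-2)$. Consequently $\sigma\le12/(7\underline\delta+10)$.
\item If $m=5$ and $a\le\frac16$, then $\tau^2\le J/(\frac52-9a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{Basic}, $-G''\ge\underline\delta h(1+\tau^2)^{\underline\delta/2-1}$. Jensen's inequality gives
$$h=-\int_0^{\tau_0}(\tau_0-\tau)G''\,d\tau\ge\frac{\underline\delta h\tau_0^2}2\Big(1+\frac{\tau_0^2}6\Big)^{\underline\delta/2-1}.$$
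Hence $\underline\delta\tau_0^2/2\le1+(2-\underline\delta)\tau_0^2/12$.

(2) Let $\ell=\frac72-9a$. It suffices to prove $J\ge\ell\sigma$. We have $2(1-a)(1+\delta_-)>3\ell$, since this amounts to $3-32.5a+128a^2+50a^3>0$. So $J>\ell\sigma$ for small $\tau>0$. Where $J=\ell\sigma$, equation \eqref{JDot} gives
$$\dot J-\ell\dot\sigma=\sigma\big[J(7-2a\delta-2\ell)+K\big(2(1-a)(1+\delta)-3\ell\big)\big]>0,$$
because $\delta_-\le\delta\le5$.
\end{proof}

\section{Choice of the parameters}\label{AppPar}

\subsection{Dimensions four and five}
We prove Lemmas \ref{LemLowerPar} and \ref{LemUpperPar} together for $m=2,3$. Take $\kappa=0$ and $j=k$ constant, with $k=\frac32$ if $m=2$ and $k=\frac74$ if $m=3$. By \eqref{Q} and \eqref{b}, $Q\ge0$ provided
$$M-1-2(1-a)\delta_+\ge k+m/k.$$
The left-hand side increases with $a$, and the inequality holds at $a=\frac{20}{21}$ and at $a=\frac78$ respectively.

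Since $N=ke_\rho$, we get $|N|\le2$ and $S\ge m+k^2+2k>m+5$. Finally $2ak\ge m\ge\Omega K$, so both brackets in \eqref{R} are nonnegative.

\subsection{Proof of Lemma \ref{LemLowerPar} for $m\ge4$}
We take $j=\kappa K$. Use $(\delta+\kappa K)^2\ge(\delta+K)(\delta+(2\kappa-1)K)$, $\Omega\le ac$ and \eqref{DeltaLow}. Then
\begin{equation}\label{RLow}
\frac R{1-\sigma}\ge k^2+2k-\frac{2m+cK}{1+2a}-\tau^2(K+\delta)\mathcal D,
\end{equation}
where
\begin{equation}\label{Def}
\mathcal D:=c-2\kappa-\delta-(2\kappa-1)K\le c-2\kappa-\delta_++\Big(\frac{ac}{1+2a}+1-2\kappa\Big)K.
\end{equation}

\textit{Case 1: $m\ge6$; or $m=5$, $a\ge\frac16$; or $m=4$, $a\ge\frac7{20}$.} Take $\kappa=\frac{3m}8$ and $k=\frac{5m}8$. Here $3m+16a\ge\frac{88}5$, which means $k(M-k)\ge m+\kappa$. As $1\le\kappa\le m$, we get $Q\ge0$.

Next, $\frac{ac}{1+2a}\le\frac m3\le2\kappa-1$. Also $c-\delta_+\le2\kappa$, since $6a^2-5a+2>0$. So $\mathcal D\le0$. Finally,
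$$k^2+2k=m\Big(\frac{25m}{64}+\frac54\Big)\ge\frac{7m}{2(1+2a)}\ge\frac{2m+c}{1+2a},$$
and $R\ge0$ follows from \eqref{RLow}.

\textit{Case 2: $m=5$, $a\le\frac16$.} Take $\kappa=\frac12+3a$ and $k=\frac{10}3-\frac J2+2a$. Then
$$k(M-k)\ge\tfrac{50}9+\tfrac56J-\tfrac14J^2+3a,\qquad k^2+2k\ge\tfrac{160}9-\tfrac{13}3J+15a.$$
By Lemma \ref{LemAngle}(2), $5(1-\kappa)\tau^2\le J$. Hence
$$\frac Q{1-\sigma}\ge\frac1{18}-\frac J6+\frac{J^2}4>0.$$

We have $c\le7.5-2.5a$ and $\delta_+\ge5-10a$. So \eqref{Def} gives $\mathcal D\le1.5(1+2a)$, and therefore $(K+\delta)\mathcal D\le7.5+2K$. By Lemma \ref{LemAngle}(2) and convexity in $a$, $\tau^2\le(0.4+3.6a)J$. Thus
$$\tau^2(K+\delta)\mathcal D\le3J+0.2+27a.$$
Since $(1+2a)^{-1}\le1-1.5a$, we also have $\frac{10+cK}{1+2a}\le17.5-7.5J-15a$. Now \eqref{RLow} gives
$$\frac R{1-\sigma}\ge\frac{160}9-17.7+\frac J6+3a>0.$$

\textit{Case 3: $m=4$, $\frac14\le a\le\frac7{20}$.} Take $\kappa=4a$ and $k=2+2a$. Then $k(M-k)=m+\kappa$, so $Q\ge0$. Moreover,
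$$k^2+2k-\frac{8+c}{1+2a}\ge\frac{45}4-\frac{80}9>2.36.$$
The coefficient of $K$ in \eqref{Def} is negative, so $\mathcal D\le c-8a-\delta_+$. This bound decreases with $a$. Also $K+\delta\le\frac{10}3-\mathcal D$. Lemma \ref{LemAngle}(1) with $\underline\delta=\delta_-$ gives
$$\mathcal D\le\tfrac23,\ \ \tau^2\le1.32\ \ \text{ if }a\le\tfrac27,\qquad\quad\mathcal D\le0.42,\ \ \tau^2\le1.69\ \ \text{ if }a\ge\tfrac27.$$
In both ranges $\tau^2(K+\delta)\mathcal D<2.35$, so $R\ge0$.\qed

\subsection{Proof of Lemma \ref{LemUpperPar} for $m\ge4$}

\textit{Case 1: $m\ge5$, $m+4a\ge6$.} Take $k=2$ and $j=2K$, so that $|N|\le2$. Both brackets in \eqref{Q} are nonnegative, and \eqref{S} gives $S\ge2m\ge m+5$.

\textit{Case 2: $m=4$, $a\ge\frac12$.} Take $k=2$ and $j=\frac12+\frac32K$, so that $|N|\le2$. Here $M\ge5$ and $b\le1$, and $b\le0$ if $K\le\frac12$.

Since $j^2\le1+3K^2$, the brackets in \eqref{Q} are at least $0$ and $3-b-\frac32K^2>0$. The brackets in \eqref{S} are at least $12$ and $9-b+\frac32(K^2+2K)\ge9$.

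\textit{Case 3: $m\in\{4,5\}$, $5\le m+4a\le6$.} Take $\kappa=m+4a-4\in[1,2]$, $j=\kappa K$ and $k=2+\sigma J$. Then $k^2(1-\sigma)\le4-4\sigma K$, so $|N|\le2$. Also $k(M-k)\ge m+\kappa-J^2$, so $Q\ge0$. By \eqref{S},
$$S-m-5\ge T:=3+\kappa J^2+\tfrac{13}2\sigma(1-\sigma)J-\sigma(12-7\kappa+4\kappa J).$$
The function $T$ is increasing in $\kappa$, concave in $\sigma$, and positive at $\sigma=0$. So it suffices to check $T>0$ at a lower bound for $\kappa$ and an upper bound for $\sigma$. For $m=4$, Lemma \ref{LemAngle}(1) gives the following bounds.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|l}
a&\kappa\ge&\delta_-\ge&\sigma\le&\text{lower bound for $T$ at these values}\\\hline
{}[\frac14,\frac27]&1&\frac{35}{22}&\frac47&J^2-\frac{34}{49}J+\frac17\\
{}[\frac27,\frac13]&\frac87&\frac{48}{35}&\frac58&\frac87J^2-1.34J+\frac12\\
{}[\frac13,\frac5{12}]&\frac43&\frac{336}{319}&\frac7{10}&\frac43J^2-2.37J+\frac{17}{15}\\
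{}[\frac5{12},\frac12]&\frac53&\frac45&\frac79&\frac53J^2-4.07J+\frac{74}{27}
\end{array}$$
Each of these quadratics has negative discriminant. For $m=5$ we have $\delta_->2$, so $\sigma\le\frac12$ and the first row applies.\qed

\end{document}
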